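\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ac}{\text{\rm !`}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Koszul operads with one binary operation and few relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bremner and Dotsenko classified the Koszul operads with one binary generator whose relations are combinations of associators, and asked for a classification without that restriction. We remove the restriction for operads with at most three relations and, dually, with at least nine. With three relations, there are exactly eleven Koszul operads. With two relations, seven operads are not Koszul and all others are, except possibly for an explicit countable set that we leave open.
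\end{abstract}

\maketitle

\section{Introduction}

The multilinear expressions of degree three in one binary operation form a space of dimension twelve. A quadratic operad with one binary generator is given by an $S_3$-submodule $R$ of that space; we call $r=\dim R$ its \emph{number of relations}. Bremner and Dotsenko \cite{BD} determined which of these operads are Koszul when $R$ lies in the span of the associators, and raised the question for arbitrary $R$. Since then, Dotsenko and Zhakhayev \cite{DZ} have treated the operads that map onto the Novikov operad, and Laubie \cite{La} has treated set-operads. Each of these results prescribes the shape of the identities. In this paper the identities are arbitrary, and we assume instead that $r\le3$. Apart from the associative operad, every Koszul operad listed in \cite{BD} is in this range. Koszul duality replaces $r$ by $12-r$, so our results also cover $r\ge 9$.

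The method of \cite{BD} relies on knowing the Koszul dual operad in all arities, which is not available here. We replace it by a convexity test that uses arities at most four. For $r=3$, this test and some linear algebra reduce the problem, which involves two families with four parameters each, to eighteen operads. We then examine these one at a time. The hardest one is handled by adjoining an odd variable, see Proposition~\ref{prop:hard}. For $r=2$, we bound the size of the operad by that of an associative algebra, and reduce that algebra modulo a valuation. No computer calculations are needed.

We write the operation as $x*y=x\cdot y+[x,y]$, with a commutative product and an anticommutative bracket. Here is a summary of our results.

\begin{itheorem}[Th.~\ref{th:main}]
Let $\cO$ be a quadratic operad with one binary generator without symmetry and with $r$ relations, over an algebraically closed field of characteristic zero.
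\begin{itemize}
\item If $r=1$, then $\cO$ is Koszul unless its identity is $(x\cdot x)\cdot x=0$.
\item If $r=2$, then seven explicit isomorphism classes are not Koszul. All the others are Koszul, except possibly for an explicit countable set of classes.
\item If $r=3$, then $\cO$ is Koszul if and only if it is isomorphic to one of the eleven operads given by:
\begin{itemize}
\item the pre-Lie identity for $*$;
\item one of the two identities $(x*y)*z=\pm(x*z)*y$;
\item one of the four identities
\[
(x\cdot y)\cdot z=0,\quad [x\cdot y,z]=0,\quad [x,y]\cdot z=0,\quad [[x,y],z]=0;
\]
\item the Jacobi identity and associativity of the product;
\item the Jacobi identity and $[x,y]\cdot z=x\cdot[y,z]$;
\item associativity of the product and $[x\cdot x,x]=0$;
\item associativity of the product and $[x\cdot x,x]=(x\cdot x)\cdot x$.
\end{itemize}
\end{itemize}
\end{itheorem}

Many operads in this list are familiar. The pre-Lie operad, which is the only associator dependent one among the eleven, is Koszul by \cite{CL}. The identity $(x*y)*z=(x*z)*y$ defines the operad NAP of \cite{Li}, and monomial operads and coproducts of Koszul operads are standard examples. The main point for $r=3$ is that the list is complete. The case $r=1$ is essentially known \cite{BD,DZ,Dzh,MR1}. For $r=2$, the operads with an irreducible module of relations depend on two parameters up to isomorphism, and the families studied in \cite{BD,DZ} are curves in that surface. We do not use the results on those families; see Remark~\ref{rem:gap}.

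This falls short of a full classification. We do not treat $4\le r\le 8$, and we do not decide the exceptional classes for $r=2$.

\section{Conventions and preliminary results}

The ground field $\kk$ has characteristic zero. We take it to be algebraically closed, since extension of scalars does not affect Koszulness. We use \cite{LV} for Koszul duality and \cite{BDbook} for shuffle operads and Gr\"obner bases. Following the polarization trick of \cite{MR1}, the space of generators is $E=\kk m\oplus\kk b$, where $m(x,y)=x\cdot y$ and $b(x,y)=[x,y]$. The transposition $\tau$ acts by $\tau m=m$, $\tau b=-b$. Throughout, $\cO$ is the operad generated by $E$ with relations $R$. Two such operads are isomorphic exactly when their relations differ by a rescaling of $m$ and $b$.

Let $f(t)=\sum\dim\cO(n)\,t^n/n!$, and write $\preceq$ for coefficientwise inequality. We have $f\preceq C(t)$, where $C(t)=\frac12(1-\sqrt{1-4t})$ is the series of the free operad. Put $\cZ=\cO^{\ac}(4)$; this is the space of linear syzygies among the relations. The Koszul complex ends with
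\begin{equation}\label{eq:K}
\cZ\otimes_{S_4}\cO^{\otimes4}\longrightarrow R\otimes_{S_3}\cO^{\otimes3}\stackrel{J}{\longrightarrow}E\otimes_{S_2}\cO^{\otimes2}\longrightarrow\cO\longrightarrow\kk\longrightarrow0 .
\end{equation}
It is always exact at the last three nonzero terms, and $\cO$ is Koszul if and only if the whole complex is exact. In that case $f$ is the compositional inverse of $-f_{\cO^!}(-t)$ \cite{GiK}. The same relation holds with extra gradings, and for cycle indices.

An operad with a quadratic Gr\"obner basis is Koszul. A retract of a Koszul operad is Koszul, since its bar homology is a retract. The \emph{mock-Lie} operad is generated by $m$ with $(x\cdot x)\cdot x=0$, and its dual is generated by $b$ with $[[x,y],z]$ alternating. These two operads are not Koszul \cite[Sec.~3.9]{GeK}: the dual has the series $t+t^2/2+t^3/6$, and the inverse of $t-t^2/2+t^3/6$ has the coefficient $-7/144$ at $t^6$.

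We shall verify Gr\"obner bases by the following standard count.

\begin{proposition}\label{prop:count}
Fix an admissible order. Let $N$ be the number of shuffle monomials of arity four both of whose quadratic divisors are leading terms of relations. If $N\le\dim\cZ$, then $\cO$ is Koszul.
\end{proposition}

\begin{proof}
There are $120$ monomials of arity four, and $120-20r+N$ of them are divisible by no leading term. These span $\cO(4)$. The ideal of relations in arity four is the image of a space of dimension $20r$ under a map with kernel $\cZ$, so $\dim\cO(4)=120-20r+\dim\cZ$. Hence the spanning set is a basis, all S-polynomials reduce to zero, and the relations form a Gr\"obner basis.
\end{proof}

Markl and Remm \cite{MR2} used real critical points to detect negative coefficients of inverse series. The next lemma is in the same spirit, but it allows an unknown error term.

\begin{lemma}\label{lem:convex}
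Let $F$ be a nonconstant series with nonnegative coefficients and positive radius of convergence. Let $y_1>F(0)$, and let $g$ be real analytic on $[F(0),y_1]$, with $g'>0$ on that interval and $g''(y_1)>0$. Then there is no identity
\[
g(F(t))=\mathrm{const}+t-K(t)
\]
in which the series $K$ has nonnegative coefficients.
\end{lemma}

\begin{proof}
Suppose there is one, and let $\rho$ be the radius of convergence of $F$. At points $t\in[0,\rho)$ with $F(t)\le y_1$, the series $K$ converges by Pringsheim's theorem, so its derivatives there are nonnegative. If $F(t)=y_1$ at such a point, the equality $g''F'^2+g'F''=-K''$ has a positive left side and a nonpositive right side. Hence $F<y_1$ on $[0,\rho)$, and in particular $\rho<\infty$.

Choose $c_0,c_1>0$ with $g'\ge c_0$ and $|g^{(j)}|/j!\le c_1^j$ on $[F(0),y_1]$ for all $j\geq 2$. For $t_0\in[0,\rho)$, put $h(s)=F(t_0+s)-F(t_0)$. Then $h\succeq0$, and expanding the identity at $t_0$ gives $c_0h\preceq s+\sum_{j\ge2}c_1^jh^j$. So $h\preceq H$, where $H$ solves the corresponding equation with $H(0)=0$. The series $H$ converges at some $\delta>0$ independent of $t_0$. Thus $F$ converges at $t_0+\delta$ for every $t_0<\rho$, a contradiction.
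\end{proof}

\begin{proposition}[Convexity test]\label{prop:test}
If $r=3$ and $\dim\cZ\le2$, then $\cO$ is not Koszul.
\end{proposition}

\begin{proof}
Suppose that $\cO$ is Koszul. Let $K$ be the series of the kernel of the first map in \eqref{eq:K}. Then $g(f)=t-K$, where $g(y)=y-y^2+\frac12y^3-\frac{\dim\cZ}{24}y^4$. On $[0,3/2]$ we have $g'(y)\ge1-2y+\frac32y^2-\frac13y^3\ge\frac16$, and $g''(3/2)\ge\frac14$. This contradicts Lemma~\ref{lem:convex}.
\end{proof}

Our sufficient condition for $r=2$ uses the enveloping algebra of an algebra with zero product; see \cite{Kh} for its role in Koszul duality. Take a relation with arguments $z,x,x'$, and write each term as $\mu(\nu(z,x'),x)$, $\mu(\nu(z,x),x')$ or $\mu(\nu(x,x'),z)$. Replace these by $\mu_x\nu_{x'}$, $\mu_{x'}\nu_x$ and $0$ respectively. The \emph{comb algebra} $A$ is the associative algebra with these relations and with generators $e_x$, linear in $e\in E$. Let $A(n)$ be its multilinear component in $n$ letters.

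\begin{proposition}\label{prop:comb}
If $r=2$ and $\dim A(n)\le(n+1)!$ for all $n$, then $\cO$ is Koszul and $f=1-(1-3t)^{1/3}$.
\end{proposition}

\begin{proof}
Each monomial with a distinguished argument $z$ can be written as $\mu_1(\cdots\mu_k(z,w_k)\cdots,w_1)$. Filter by $k$. The terms discarded in the definition of $A$ have smaller $k$, so the $k$-th graded piece is a quotient of $A(k)\otimes_{S_k}\cO^{\otimes k}$. Hence $f'\preceq(1-f)^{-2}$. The series $F=1-(1-3t)^{1/3}$ satisfies $F'=(1-F)^{-2}$, so $f\preceq F$ by induction on the degree.

Let $K$ be the series of $\ker J$. By \eqref{eq:K} we have $f-f^2+f^3/3=t+K$, whereas $F-F^2+F^3/3=t$. If $K\ne0$, its lowest term is also the lowest term of $f-F$, which contradicts $f\preceq F$. So $J$ is injective and $f=F$. Since $\cZ$ embeds in $\ker J$, the cooperad $\cO^{\ac}$ vanishes from arity four onwards, and the Koszul complex is exact.
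\end{proof}

We call the relations of $A$ \emph{good} if there is an ordered basis of $E$, with elements $e,e'$ in either order, such that the relations express every word $e_xe'_{x'}$ through words whose labels are lexicographically smaller. Then the words with labels $e'\cdots e'e\cdots e$ span, so $\dim A(n)\le(n+1)!$. Ranks can only drop under reduction. Therefore \emph{it suffices that the relations become good over the residue field of some valuation ring of $\kk$ containing their coefficients}.

\section{Operads with at most three relations}

\subsection{Classification of relations}

For $c,s,u,v\in E$ and $\xi_1+\xi_2+\xi_3=0$, consider the following sums over the cyclic permutations $(i,j,k)$ of $(1,2,3)$:
\begin{gather*}
\sum c(a_i\cdot a_j,a_k),\qquad \sum s([a_i,a_j],a_k),\\
\sum \xi_k\,u(a_i\cdot a_j,a_k)+(\xi_i-\xi_j)\,v([a_i,a_j],a_k).
\end{gather*}
The first spans a trivial module $T(c)$, and the second spans a sign module $S(s)$. As $\xi$ varies, the third spans a two-dimensional irreducible module $V(u,v)$. Every irreducible submodule has one of these forms. The module $V(u,v)$ is equivalent to the identity
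\[
u(x\cdot x,y)-u(x\cdot y,x)=3v([x,y],x).
\]
Thus $S(b)$ is the Jacobi identity, $V(m,0)$ is associativity of the product, and $V(0,b)$ says that $[[x,y],z]$ is alternating.

We write $u=u_1m+u_2b$ and $v=v_1m+v_2b$. By the \emph{multiplicities} of $R$ we mean those of the trivial, the two-dimensional and the sign module, in this order.

Let $e\mapsto\bar e$ exchange $m$ and $b$. The \emph{mirror} $\bar R$ of $R$ is obtained by making this exchange and multiplying each monomial by the sign of the permutation of its arguments. It interchanges $T(c)$ with $S(\bar c)$, and sends $V(u,v)$ to $V(\bar v,-\bar u/3)$. The relations of $\cO^!$ form the annihilator of $\bar R$ with respect to the monomial basis.

\subsection{Case-by-case study of one and two relations}

\begin{proposition}[Multiplicities $(1,0,0)$ and $(0,0,1)$]\label{prop:one}
If $r=1$, then $\cO$ is Koszul if and only if $R\ne T(m)$.
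\end{proposition}

\begin{proof}
For $R=T(m)$, the mock-Lie operad is a retract of $\cO$. (So this identity must be excluded from the family $\alpha x^2x+\beta xx^2=0$ listed in \cite{DZ}.) For $R=S(b)$, the Jacobi identity is a Gr\"obner basis. In the other cases, a path-lexicographic order makes $[a_1\cdot a_2,a_3]$ or $[a_1,a_2]\cdot a_3$ the leading term, and neither has self-overlaps.
\end{proof}

\begin{proposition}[Multiplicities $(2,0,0)$, $(0,0,2)$ and $(1,0,1)$]\label{prop:TS}
The operads with relations $T(m)+T(b)$, $T(m)+S(s)$, $T(b)+S(b)$ and $S(m)+S(b)$ are not Koszul. The operad with relations $T(m+\lambda b)+S(m+b)$ is Koszul if $\lambda=1$, and also if $(\lambda-1)^{-1}$ is not integral over $\mathbb{Z}[1/2]$.
\end{proposition}

\begin{proof}
In the first two cases the mock-Lie operad is a retract.

The duals of the next two operads are the quotient of multiplicities $(0,2,0)$ in \cite{BD} and the operad $\mathcal{P}_{5;5}$ in \cite{La}. It is shown there that, graded by the number of brackets, both have the series $e^t-1+q(t^2/2+t^3/6)$ and are not Koszul. The last point can be seen by hand. In the graded inverse series, the coefficient of $q$ is $(L^2/2-L^3/6)/(1-t)$ with $L=-\log(1-t)$, and this is negative near $t=1$.

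For the last claim, the hypothesis gives a valuation ring of residue characteristic other than $2$ in which $\lambda$ reduces to $1$. Put $e=m+b$ and $e'=m-b$. The reduced comb relations are $e_xm_{x'}+e_{x'}m_x$ and $e_xb_{x'}-e_{x'}b_x$. They express $e_xe'_{x'}$ through words with labels $ee$, so they are good for $e'>e$.
\end{proof}

\begin{proposition}[Multiplicities $(0,1,0)$]\label{prop:V}
Let $R=V(u,v)$. If $u_1v_2=0$, then $\cO$ is Koszul if and only if $R\ne V(0,b)$. Otherwise, rescale so that $R=V(m+\lambda b,\mu m+b)$. Then $\cO$ is Koszul, except possibly when $\lambda$ and $\mu$ are both integral over $\mathbb{Z}[1/3]$ and congruent to $1$ modulo every prime above $2$.
\end{proposition}

\begin{proof}
For $V(0,b)$, the dual of the mock-Lie operad is a retract. For $V(m,0)$, associativity is a Gr\"obner basis. In general, taking $\xi=(-1,0,1)$ gives the comb relations
\begin{equation}\label{eq:combV}
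u_xm_{x'}-v_xb_{x'}-2v_{x'}b_x=0 .
\end{equation}

These relations are good over any field of characteristic other than $3$ if $u_1v_2=0$ and $(u_2,v_1)\ne(0,0)$. Indeed, order the basis by $m>b$ if $u_1=0$, and by $b>m$ otherwise. The leading part of \eqref{eq:combV} is then a nonzero multiple of $b_xm_{x'}$ or of $m_xb_{x'}+2m_{x'}b_x$. In the second case we can solve for $m_xb_{x'}$, because $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$ is invertible. This settles the case $u_1v_2=0$.

Now let $u_1=v_2=1$. If $\lambda$ or $\mu$ is not integral over $\mathbb{Z}[1/3]$, it lies outside some valuation ring containing $1/3$. Divide \eqref{eq:combV} by the larger of $\lambda,\mu$ and reduce. We arrive at the good case just described.

If both are integral, take any valuation ring of residue characteristic $2$. The last term of \eqref{eq:combV} vanishes after reduction. What remains is the tensor
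\[
m\otimes m+\lambda\,b\otimes m+\mu\,m\otimes b+b\otimes b,
\]
with the letters in a fixed order. The residue field is algebraically closed, so there is a basis $e>e'$ in which this tensor has no term $e\otimes e$. The relations are then good unless the tensor is a multiple of $e'\otimes e'$. That happens only if $\lambda$ and $\mu$ both reduce to $1$.
\end{proof}

\begin{remark}\label{rem:gap}
The parametric family of \cite{BD}, with parameter $(\alpha:\beta)$, is the curve $\lambda=\mu$, $\lambda^2=-3(\alpha-\beta)^2/(\alpha+\beta)^2$, together with a point at infinity. It is stated there that all its members are Koszul. Proposition~\ref{prop:V} confirms this outside a countable set.

We have not used the statement of \cite{BD} to shrink our exceptional set. Its proof relies on the claim that the shuffle monomials avoiding $[a_1,a_2]\cdot a_3$ and $[a_1,a_3]\cdot a_2$ span the operad, and this claim fails for $\alpha=2\beta$. In that case the comb algebra on a single letter has the relation $3mm+3bb+bm-3mb=0$. Modulo the right ideal $bA$ we get $mm\equiv mb$, and multiplying the relation by $m$ on the left then gives $4mmm\equiv0$. So the words $b^im^j$ of degree three all lie in $bA$, which has dimension at most $3$ in that degree. But $A$ has dimension at least $4$ there. This does not show that any member of the family fails to be Koszul.
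\end{remark}

\subsection{Syzygies in arity four}

An element of $\cZ$ is a combination of three-vertex trees, labelled by suspended generators, all of whose two-vertex parts are relations. For $\{i,j,k,l\}=\{1,2,3,4\}$ and $\nu,\rho\in\{m,b\}$, we record its coefficients as follows.
\begin{itemize}
\item The tensor $X(ij,k,l;\rho)\in E\otimes E$ collects the labels $\mu\otimes\nu$ of the trees $\mu(\nu(\rho(a_i,a_j),a_k),a_l)$.
\item The vector $Y(kl,ij;\nu,\rho)\in E$ is the label $\mu$ of the tree $\mu(\nu(a_k,a_l),\rho(a_i,a_j))$.
\end{itemize}
The labels are odd, so
\begin{equation}\label{eq:swap}
Y(ij,kl;\rho,\nu)=\ep\tau\,Y(kl,ij;\nu,\rho)
\end{equation}
with $\ep=-1$. There are two further conditions.
\begin{itemize}
\item[(I)] For fixed $l$ and fixed root label, the coefficients $X$ form a relation in $a_i,a_j,a_k$.
\item[(II)] For fixed $i,j,\rho$, the coefficients $X$ and $Y$ form a relation in $\rho(a_i,a_j),a_k,a_l$.
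\end{itemize}
The mirror operation turns (I) and (II) for $R$ into (I) and (II) for $\bar R$, and turns $\tau$ into $-\tau$. So $\cZ\otimes\mathrm{sgn}$ is the solution space of the same system for $\bar R$ with $\ep=1$. We write $E_\pm$ for the eigenspace of $\ep\tau$ with eigenvalue $\pm1$.

\begin{proposition}[Multiplicities $(2,0,1)$ and $(1,0,2)$]\label{prop:noV}
These operads are not Koszul.
\end{proposition}

\begin{proof}
By (I), the tensor $X(ij,k,l;\rho)$ is symmetric in $i,j,k$ for $\rho=m$, and alternating for $\rho=b$. By (II), its component with middle label $\nu$ equals $Y(kl,ij;\nu,\rho)$, and is symmetric in $k,l$ for $\nu=m$ and alternating for $\nu=b$. So the components with $\nu\ne\rho$ vanish. Each of the other two is symmetric or alternating in all four indices. It is therefore determined by one vector, which lies in $E_+$ by \eqref{eq:swap}. Hence $\dim\cZ\le2$, and Proposition~\ref{prop:test} applies.
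\end{proof}

For $r=3$, the multiplicities $(1,1,0)$ and $(0,1,1)$ remain. They are mirror images of each other, so it is enough to solve the system for $T(c)+V(u,v)$ with both signs $\ep$.

Condition (II) says that the part of $X$ symmetric in $k,l$, paired with $Y(kl,ij;m,\rho)$, lies in
\[
W^+=\{(a\otimes m+3\kappa\,v\otimes b,\ a+3\kappa u):\ a\in E,\ \kappa\in\kk,\ a+\kappa u\in\kk c\},
\]
and that the antisymmetric part, paired with $Y(kl,ij;b,\rho)$, lies in
\[
W^-=\kk\,(u\otimes m+v\otimes b,\ -2v).
\]
To see this, take $\xi=(2,-1,-1)$ and $\xi=(0,-1,1)$ in the definition of $V(u,v)$.

We now consider equivariant maps from the irreducible $S_4$-modules to the solution space. Let $\xi\in\kk^4$ have sum zero. Let $\eta$ be a function with sum zero on the three pairings of $\{1,2,3,4\}$, and let $\sigma$ be the sign of $(i,j,k,l)$. By Frobenius reciprocity, the solutions of (I) are the following, where $w\in E$.
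\[
\begin{array}{c|c|c}
 & X(ij,k,l;m) & X(ij,k,l;b)\\ \hline
(4) & w\otimes c & 0\\
(3,1) & P(\xi_k+\xi_l)+Q(\xi_k-\xi_l) & w\otimes v\,(\xi_i-\xi_j)\\
(2,2) & w\otimes u\ \eta_{ij|kl} & w\otimes v\,(\eta_{jk|il}-\eta_{ik|jl})\\
(2,1,1) & \sigma\,w\otimes u\,(\xi_i-\xi_j) & -\sigma\,w\otimes v\,\bigl(2(\xi_k+\xi_l)+(\xi_k-\xi_l)\bigr)\\
(1^4) & 0&0
\end{array}
\]
In the second row, $P+Q=w\otimes u$ and $P-2Q\in E\otimes c$. This comes from rewriting the entry as $(P+Q)(\xi_k+\xi_l/3)+\frac23(P-2Q)\xi_l$.

Each coefficient $Y$ is a vector times the function of $\xi$ or $\eta$ with the matching symmetry under $(ij)$ and $(kl)$. So (II) and \eqref{eq:swap} become the systems below, in which $y,y'\in E$. The multiplicity of each irreducible module is the dimension of the solution space of its system.
\begin{align*}
(4):\quad&(w\otimes c,y)\in W^+,\quad y\in E_+;\\
(3,1):\quad&(P,y)\in W^+,\quad(Q,y')\in W^-,\quad(w\otimes v,\ep\tau y')\in W^+,\quad y\in E_-;\\
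(2,2):\quad&(w\otimes u,y)\in W^+,\quad(w\otimes v,y')\in W^-,\quad y,y'\in E_+;\\
(2,1,1):\quad&(-2w\otimes v,y)\in W^-,\quad(-w\otimes v,y')\in W^+,\\
&(w\otimes u,\ep\tau y')\in W^-,\quad y\in E_- .
\end{align*}
The module $(1^4)$ does not occur, and $(4)$ occurs at most $\dim W^+=2$ times. Writing $(Q,y')=\beta(u\otimes m+v\otimes b,-2v)$, the system $(3,1)$ takes the explicit form
\begin{gather}
a=u_1w-\beta u,\quad (3\kappa+\beta)v=u_2w,\quad a+\kappa u\in\kk c,\quad a+3\kappa u\in E_-,\label{eq:h1}\\
3\kappa'v=v_2w,\quad v_1w+\kappa'u\in\kk c,\quad v_1w+3\kappa'u=-2\beta\ep\tau v,\label{eq:h2}\\
(u_1w-3\beta u)\otimes m+(u_2w-3\beta v)\otimes b\in E\otimes c.\label{eq:h3}
\end{gather}

\begin{proposition}\label{prop:cand}
Suppose that the solution space for $T(c)+V(u,v)$ has dimension at least three. Then, up to rescaling, one of the following holds:
\begin{itemize}
\item[(a)] $u=m$, $v=0$;
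\item[(b)] $u=0$, $v=b$;
\item[(c)] $c=u=b$, $v=0$;
\item[(d)] $c=m$, $u=b$, $v=0$, $\ep=1$;
\item[(e)] $c=v=-u=m+b$;
\item[(f)] $c=m$, $u=m+3b$, $v=-m+b$, $\ep=1$.
\end{itemize}
\end{proposition}

\begin{proof}
One of the systems $(3,1)$, $(2,2)$, $(2,1,1)$ must have a nonzero solution.

\emph{The case $v=0$, $u\notin\kk m$.} All tensors occurring in $W^\pm$ lie in $E\otimes m$, so $w=0$ in each of the three systems. Then $(2,1,1)$ has only the zero solution. A nonzero solution of $(2,2)$ has $y=3\kappa u\in\kk c\cap E_+$, which gives (c) with $\ep=-1$.

In $(3,1)$ we have $a=-\beta u$. If $\beta\ne0$, then \eqref{eq:h3} gives $c\in\kk m$. Now \eqref{eq:h1} gives $\kappa=\beta$ and $u\in E_-$, which is (d). If $\beta=0$, then $\kappa\ne0$ and $u\in\kk c\cap E_-$, which is (c) with $\ep=1$.

\emph{The case $u=0$, $v\notin\kk b$.} In $(2,2)$ and $(2,1,1)$, the tensor $w\otimes v$ is a multiple of $v\otimes b$. So $w=0$, and then $y=y'=0$. In $(3,1)$, if $\beta\ne0$, then \eqref{eq:h3} gives $c\in\kk b$ and \eqref{eq:h2} gives $\tau v\in\kk c$, which is impossible. So $\beta=0$. Then $v_1w=0$ by \eqref{eq:h2}, and the solution is zero.

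\emph{The case $u\ne0$, $v\ne0$.} Suppose that $w\ne0$ in $(2,2)$ or $(2,1,1)$. Then $w\otimes v$ is a nonzero multiple of $u\otimes m+v\otimes b$, and $v$ is an eigenvector of $\tau$. These two conditions are incompatible. So $w=0$, and those solutions vanish. Hence $(3,1)$ has a nonzero solution. It has $w\ne0$, because $w=0$ gives successively $\kappa'=0$, $\beta=0$, $\kappa=0$ and $a=0$.

If $u_2=v_2=0$, then \eqref{eq:h2} gives $\beta\ne0$ and $c\in\kk m$, contradicting \eqref{eq:h3}. So $(u_2,v_2)\ne(0,0)$, and we may normalize the solution so that $w=v$. Then $3\kappa=u_2-\beta$, $3\kappa'=v_2$, and
\begin{equation}\label{eq:h4}
v_1v+v_2u=-2\beta\ep\tau v .
\end{equation}

If $\beta=0$, then $v_1v_2\ne0$ and $u=-(v_1/v_2)v$. Moreover $u\in\kk c$ by \eqref{eq:h3}. After rescaling, this is (e).

If $\beta\ne0$ and $u\in\kk v$, then \eqref{eq:h4} gives $u,v\in\kk b$. Now \eqref{eq:h2} gives $c\in\kk b$, contradicting \eqref{eq:h3}.

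Finally, let $\beta\ne0$ and let $u,v$ be independent. The tensor in \eqref{eq:h3} has rank at most one, so $u_2=3\beta$ and $c\in\kk m$. The coefficients of $b$ in $a+\kappa u$ and in $v_1v+\kappa'u$ must vanish. This gives $u_1v_2=\beta^2$ and $v_1=-\beta$. The coefficient of $b$ in \eqref{eq:h4} then gives $\ep=1$. After rescaling, this is (f).
\end{proof}

\subsection{Case-by-case study of three relations}

In cases (a) and (b) we may take $c\in\{m,b,m+b\}$. Passing to the mirror when $\ep=1$, we are left with eighteen operads:
\[
\begin{array}{c|c|c}
&\ep=-1&\ep=1\\ \hline
\text{(a)}&V(m,0)+T(c)&V(0,b)+S(\bar c)\\
\text{(b)}&V(0,b)+T(c)&V(m,0)+S(\bar c)\\
\text{(c)}&[x\cdot y,z]=0&[x,y]\cdot z=0\\
\text{(d)}&&V(0,m)+S(b)\\
\text{(e)}&(x*y)*z=-(x*z)*y&(x*y)*z=(x*z)*y\\
\text{(f)}&&\text{pre-Lie}
\end{array}
\]
For (e), the coefficient of $(a_i*a_j)*a_k$ in the generator of $V(u,v)$ is $\xi_i$, and in the generator of its mirror it is proportional to $\xi_k-\xi_j$. For (f), expanding the pre-Lie identity gives $S(b)+V(m+b,m-b/3)$, whose mirror is (f) up to rescaling.

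\begin{proposition}\label{prop:yes}
The operads in rows {\rm(c)--(f)} are Koszul. So are the operads with relations $V(m,0)+T(c)$, $V(0,b)+S(b)$ and $V(m,0)+S(b)$.
\end{proposition}

\begin{proof}
The operads in row (c) have monomial relations, as do $V(m,0)+T(m)$ and $V(0,b)+S(b)$. The relations $V(m,0)+S(b)$ define the coproduct of $\mathrm{Com}$ and $\mathrm{Lie}$, which has a quadratic Gr\"obner basis. The pre-Lie operad is Koszul by \cite{CL}. For the rest we use Proposition~\ref{prop:count}, and write $i$ for $a_i$.

In row (d), the path-lexicographic leading terms are $[[1,2],3]$, $[1,2]\cdot3$ and $[1,3]\cdot2$. The overlaps are $[[[1,2],3],4]$ and $[[1,i],j]\cdot k$ with $i<j$, so $N=4$. The system $(4)$ has the solution $w=y=m$, and $(3,1)$ has the solution $w=0$, $\beta=\kappa=1$, $\kappa'=0$. Hence $\dim\cZ\ge4$.

In row (e), use the generators $*$ and its opposite. The path-lexicographic leading terms are $(1*2)*3$, $(2*1)*3$ and $(3*1)*2$. The overlaps are $((1*2)*3)*4$ and $((i*1)*j)*k$ with $j<k$, so $N=4$. For both signs, $(4)$ has the solution $w=c$, $y=0$, and $(3,1)$ has the solution $w=v$, $\beta=0$. Hence $\dim\cZ\ge4$.

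For $V(m,0)+T(c)$ with $c\notin\kk m$, order monomials first by the number of brackets, and then by the opposite of the path-lexicographic order. The leading terms are $(1\cdot3)\cdot2$, $1\cdot(2\cdot3)$ and $[1,2\cdot3]$. There are six overlaps without brackets, and the other overlaps are $[1,(2\cdot4)\cdot3]$ and $[1,2\cdot(3\cdot4)]$. So $N=8$. Associativity contributes the six-dimensional space $\mathrm{Com}^{\ac}(4)\cong(3,1)\oplus(2,1,1)$ to $\cZ$. The system $(2,2)$ reads $w+\kappa m\in\kk c$, $w+3\kappa m\in\kk b$, and it has a nonzero solution. Hence $\dim\cZ\ge8$.
\end{proof}

\begin{proposition}\label{prop:no}
The operads with relations $V(0,b)+T(c)$, and those with relations $V(0,b)+S(m+\lambda b)$, are not Koszul.
\end{proposition}

\begin{proof}
In the first case, the dual of the mock-Lie operad is a retract.

The mirror of the second case has $u=m$, $v=0$, $c\notin\kk m$ and $\ep=1$. The system $(4)$ has only the zero solution. In $(3,1)$, conditions \eqref{eq:h3} and \eqref{eq:h1} give $w=3\beta m$, $\kappa=-2\beta$ and $-4\beta m\in E_-=\kk b$, so that solution is zero too. Therefore $\cZ$ contains neither $(1^4)$ nor $(2,1,1)$, and its restriction to $S_3$ contains no sign module.

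Evaluate \eqref{eq:K} on one odd generator $\zeta$, and look at degree five. The term involving $\cZ$ vanishes there, so Koszulness would make $J$ injective. Put $\omega=[\zeta,\zeta]$ and $\psi=[\omega,\zeta]$. The only relation in degree three is $\omega\cdot\zeta+\lambda\psi=0$, so $\psi\ne0$. Since $[[x,y],z]$ is alternating, $[\psi,\zeta]=\pm[\omega,\omega]=0$.

Evaluating $V(0,b)$ on $(\zeta,\zeta,\psi)$ and on $(\omega,\omega,\zeta)$ gives two independent elements of the source of $J$. Their images are combinations of $[\psi,\zeta]\wedge\zeta$, $[\omega,\omega]\wedge\zeta$ and $\omega\wedge\psi$. The first two of these vanish, so the images are dependent. Thus $J$ is not injective.
\end{proof}

\begin{proposition}\label{prop:hard}
The operads with relations $V(m,0)+S(m)$ and $V(m,0)+S(m+b)$ are not Koszul.
\end{proposition}

\begin{proof}
For the first operad we use an extra grading, as in \cite{BD}. In its dual, the bracket is a Lie bracket, $[x\cdot y,z]$ is symmetric, and $(x\cdot y)\cdot z=[x,y]\cdot z=0$. Grade the dual by the number of products. The part of weight zero is $\mathrm{Lie}$.

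The part of weight one is spanned by the elements $[\cdots[[a_1\cdot a_2,a_3],a_4]\cdots,a_n]$ and their permutations. We have $[x\cdot y,[z,z']]=[x\cdot[z,z'],y]=0$. So all commutators act trivially on the Lie module generated by $a_1\cdot a_2$, and the spanning element is symmetric. It is also nonzero. To see this, take the polynomials without constant term. Let the product of two variables be the usual one, let $[p,x]=px$ for a variable $x$ and $p$ of degree at least two, and let the remaining products and brackets of monomials be zero. This is an algebra over the dual operad.

So the part of weight one has dimension one in each arity $n\ge2$. If $\cO$ is Koszul, its graded series is inverse to $\log(1+y)-q(e^{-y}-1+y)+O(q^2)$. The coefficient of $q$ in that inverse is
\[
f_1(t)=e^t\bigl(e^{1-e^t}+e^t-2\bigr).
\]
This function is entire, and $|f_1(x+\pi i)|>f_1(x)$ for large real $x$. So it has a negative Taylor coefficient, a contradiction.

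The second operad has no such grading. Its mirror has $u=0$, $v=b$, $c=m+b$ and $\ep=1$. In $(4)$ we get $w\in\kk b\cap\kk c=0$, and in $(2,2)$ we get $w\in\kk b\cap E_+=0$. Each of $(3,1)$ and $(2,1,1)$ is determined by $w\in\kk b$; for $(3,1)$, note that $\beta=0$ by \eqref{eq:h3}. Hence $\dim\cZ\le6$.

It follows that the surjection $\cO^!\to\mathrm{Lie}$ is injective in arity four. Its kernel is generated by a binary operation, so the kernel vanishes in all higher arities too. Thus $\cO^{\ac}$ consists of $\mathrm{Com}^{\ac}$ and one sign module in each of the arities two and three. In terms of power sums and elementary symmetric functions, its signed cycle index is
\[
\sum_{k\ge1}\frac{\mu(k)}k\log(1+p_k)-e_2+e_3 ,
\]
where $\mu$ is the M\"obius function. Suppose that $\cO$ is Koszul. Then this series is the plethystic inverse of the cycle index $\chi$ of $\cO$. Differentiating with respect to $p_1$ gives
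\begin{equation}\label{eq:ode}
\Bigl(\frac1{1+\chi}-\chi+\frac{\chi^2}2-\frac{p_2\circ\chi}2\Bigr)\frac{\partial\chi}{\partial p_1}=1 .
\end{equation}

Substitute $p_1=\theta+t$ and $p_k=(-1)^{k-1}\theta^k$ for $k\ge2$. Then $\chi$ becomes $F(\theta,t)=\sum d_{n,k}\theta^nt^k/k!$. Here $d_{n,k}$ is the dimension of the component of the free algebra that has degree $n$ in one odd generator and is multilinear in $k$ even generators. In particular $0\preceq F\preceq C(\theta+t)$. The series $p_2\circ\chi$ becomes $F(-\theta^2,0)$, which does not depend on $t$.

Fix $\theta=6/25$. Then $F$ converges for $|t|<1/100$, and
\[
F(-\theta^2,0)\le C(\theta^2)-2\theta^2<-0.053 .
\]
By \eqref{eq:ode} we have $g(F)=t+\mathrm{const}$, where
\[
g'(y)=\frac1{1+y}-y+\frac{y^2}2-\frac{F(-\theta^2,0)}2=\frac{(1-y)(2-y^2)}{2(1+y)}-\frac{F(-\theta^2,0)}2 .
\]
For $y\ge0$, the first fraction on the right is negative only when $1<y<\sqrt2$. There its absolute value is at most
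\[
\frac{(\sqrt2-1)^2}{4}\cdot\frac{\sqrt2+1}{4}=\frac{\sqrt2-1}{16}<0.026 .
\]
So $g'>0$ on $[0,\infty)$. Since $g''(2)>0$ and $F(\theta,0)\le\frac12$, this contradicts Lemma~\ref{lem:convex}.
\end{proof}

\section{Koszul operads with few relations}

\subsection{Main theorem}

\begin{theorem}\label{th:main}
Let $\cO$ be generated by $E$, with a module of relations $R$ of dimension $r$.
\begin{enumerate}
\item If $r\le1$, then $\cO$ is Koszul if and only if $R\ne T(m)$.
\item If $r=2$, then $\cO$ is not Koszul when $R$ is, up to rescaling, one of the seven modules
\begin{gather*}
V(0,b),\quad T(m)+T(b),\quad S(m)+S(b),\quad T(b)+S(b),\\
T(m)+S(m),\quad T(m)+S(b),\quad T(m)+S(m+b).
\end{gather*}
Otherwise $\cO$ is Koszul, except possibly when $R$ is, up to rescaling, in the following countable set:
\begin{itemize}
\item $V(m+\lambda b,\mu m+b)$, where $\lambda$ and $\mu$ are integral over $\mathbb{Z}[1/3]$ and congruent to $1$ modulo every prime above $2$;
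\item $T(m+\lambda b)+S(m+b)$, where $\lambda\ne0,1$ and $(\lambda-1)^{-1}$ is integral over $\mathbb{Z}[1/2]$;
\item $T(b)+S(m)$, $T(b)+S(m+b)$, $T(m+b)+S(m)$ and $T(m+b)+S(b)$.
\end{itemize}
\item If $r=3$, then $\cO$ is Koszul if and only if it is isomorphic to one of the eleven operads listed in the introduction.
\end{enumerate}
If $r\ge9$, the same statements applied to $\cO^!$ describe the Koszul property of $\cO$.
\end{theorem}

\begin{proof}
The free operad is Koszul, and $r=1$ is Proposition~\ref{prop:one}. For $r=2$, Propositions~\ref{prop:TS} and~\ref{prop:V} cover every module of relations up to rescaling, apart from those listed as exceptional.

For $r=3$, Propositions~\ref{prop:test}, \ref{prop:noV} and~\ref{prop:cand} leave the eighteen operads in the table. Eleven are Koszul by Proposition~\ref{prop:yes}, and the other seven are not, by Propositions~\ref{prop:no} and~\ref{prop:hard}. The eleven modules of relations do not differ by rescaling, so the operads are pairwise non-isomorphic.

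Finally, $\cO$ is Koszul if and only if $\cO^!$ is.
\end{proof}

\subsection{Application to Poincar\'e series}

The dimension formula given in \cite{BD} for a curve of associator dependent operads holds on almost the whole surface of irreducible relations.

\begin{corollary}
Suppose that $R=V(u,v)$ is different from $V(m,0)$ and $V(0,b)$, and is not in the exceptional set of Theorem~\ref{th:main}. Then $\dim\cO(n)=2\cdot5\cdots(3n-4)$ for all $n\ge2$.
\end{corollary}

\begin{proof}
In these cases the proof of Proposition~\ref{prop:V} verifies the hypothesis of Proposition~\ref{prop:comb}. Hence $f=1-(1-3t)^{1/3}$.
\end{proof}

Laubie \cite{La} conjectured that $t$, $f$ and $f'$ are algebraically dependent for every Koszul operad with one binary generator. One operad in our list shows that this is false.

\begin{proposition}
For the Koszul operad with relations $V(m,0)+S(b)$, the series $t$, $f$ and $f'$ are algebraically independent.
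\end{proposition}

\begin{proof}
The dual operad is the connected sum of $\mathrm{Lie}$ and $\mathrm{Com}$. So $f$ is inverse to $g(y)=\log(1+y)+1-e^{-y}-y$. After the substitution $t=g(y)$, the three series become $g(y)$, $y$ and $1/g'(y)$. These generate the field $\mathbb{Q}(y,e^{-y},\log(1+y))$. That field has transcendence degree three: $e^{-y}$ is transcendental over $\mathbb{Q}(y)$, and $\log(1+y)$ has infinitely many branches, so it is transcendental over the meromorphic functions.
\end{proof}

\end{document}
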